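\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{trace}}
\renewcommand{\Pr}{\mathbb P}

\title{Almost all graphs are locally determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

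\begin{document}

\begin{abstract}
A conjecture of van Dam and Haemers predicts that almost every graph is determined, up to isomorphism, by the eigenvalues of its adjacency matrix. By analogy with spectral rigidity for planar domains, Koval and Kwan proposed a local version: for almost every $n$-vertex graph, adding or deleting between $1$ and $(1/2-\varepsilon)n$ edges should always change the spectrum.

We prove this local conjecture in a much stronger form. For almost every $n$-vertex graph $G$, every graph which has the same spectrum as $G$ and differs from it in at most $n^{1.1}$ edges is isomorphic to $G$. No assumption is made about the orthogonal matrix relating the two adjacency matrices.
\end{abstract}

\maketitle

\section{Introduction}

Kac's question~\cite{Kac} of whether one can hear the shape of a drum was answered in the negative by Gordon, Webb and Wolpert~\cite{GWW}. There remains a local version, the \emph{spectral rigidity} problem (see~\cite{Sar}): is every sufficiently small change to the shape of a drum audible?

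Both questions make sense for graphs. Non-isomorphic graphs with the same eigenvalues have been known since 1957~\cite{CS}, and some of them are very close to each other. For example, the switching operation of Godsil and McKay~\cite{GM} can produce such a pair by altering the neighbourhoods of just four vertices. Nevertheless, van Dam and Haemers~\cite{vDH,Hae} have conjectured that all such examples are atypical.

\begin{definition}
Two graphs are \emph{cospectral} if their adjacency matrices have the same \emph{spectrum} (multiset of eigenvalues). A \emph{cospectral mate} of $G$ is a graph which is cospectral with $G$ but not isomorphic to it. The \emph{distance} between two graphs on the same vertex set is the number of pairs of vertices which are adjacent in exactly one of them.
\end{definition}

Throughout, a \emph{random graph} is a uniformly random graph on the vertex set $[n]=\{1,\dots,n\}$, and \emph{whp} means ``with probability tending to $1$ as $n\to\infty$''.

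\begin{conjecture}\label{conj:global}
Whp a random graph has no cospectral mate.
\end{conjecture}

This conjecture is open. Koval and Kwan~\cite{KK} constructed exponentially many $n$-vertex graphs with no cospectral mate, but these graphs have very special structure. The known results about uniformly random graphs rely on \emph{rationality}. Cospectral graphs have adjacency matrices related by $B=O^\top AO$ for some orthogonal matrix $O$, and when $O$ is rational one can study it one prime at a time. Wang and Zhao~\cite{WZ} showed that whp no mate arises from a rational $O$ with a fixed common denominator, and Zhao~\cite{Zha} extended this to entries with denominators $o((n/\log n)^{1/10})$. If the complements of the two graphs are also required to be cospectral, then $O$ can typically be taken to be rational. Building on the resulting theory of Wang and Xu~\cite{WX}, Xiang~\cite{Xia} recently proved the analogue of Conjecture~\ref{conj:global} for this ``generalised spectrum''.

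For the spectrum alone, there is no reason for $O$ to be rational (see~\cite{VW2} for examples), and even small modifications of a random graph have not been ruled out. Koval and Kwan~\cite[Section~1.1]{KK} singled out the following consequence of Conjecture~\ref{conj:global}, as a discrete form of spectral rigidity.

\begin{conjecture}\label{conj:local}
Fix $\varepsilon>0$, and let $G$ be a random graph. Whp no graph at distance between $1$ and $(1/2-\varepsilon)n$ from $G$ is cospectral with $G$.
\end{conjecture}

The linear range here is dictated by relabellings: swapping two vertices adds about $n/2$ edges and deletes about $n/2$ others. Our main result says that relabellings are the only way to preserve the spectrum, up to a polynomially larger distance.

\begin{theorem}\label{thm:main}
Let $G$ be a random graph. Whp every graph which is cospectral with $G$, and is at distance at most $n^{1.1}$ from $G$, is isomorphic to $G$.
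\end{theorem}

For instance, whp one cannot obtain a cospectral mate by rewiring any $n^{0.1}$ vertices in any way. We record two further consequences. The first implies Conjecture~\ref{conj:local}, and its constant is best possible.

\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$, and let $G$ be a random graph with adjacency matrix $A$. Whp the following hold.
\begin{enumerate}
\item No graph at distance between $1$ and $(1-\varepsilon)n$ from $G$ is cospectral with $G$.
\item If $B$ is the adjacency matrix of a cospectral mate of $G$, then $\operatorname{rank}(B-A)>n^{0.1}/2$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:global}, which concerns mates at every distance. It is complementary to the results of~\cite{WZ,Zha}, which restrict the matrix $O$ but not the distance. In a sparse setting, Van de Berg and Van Werde~\cite{BW} have ruled out mates obtained by local switchings, for the $2$-core of the giant component of a random graph of constant average degree.
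\end{remark}

The proof is outlined in Section~\ref{sec:overview}. Its main step is to show that a fixed modification preserves the spectrum (other than for degenerate reasons) with probability far smaller than $2^{-n}$. If this were false, then many graphs would have many different variants, all of whose spectra are preserved by the modification. Each variant imposes $n$ polynomial equations on a small set of real parameters. We show that these equations nearly determine the parameters, which leaves room for only $2^{o(n^2)}$ graphs.

\subsection{Further directions}
\begin{itemize}
\item We have not optimised the exponent $1.1$. However, the counting argument in Section~\ref{sec:single} cannot go beyond distance $n^{4/3}$. Reaching distance $n^{2-o(1)}$ would be a natural next step towards Conjecture~\ref{conj:global}.
\item We use the fact that a random adjacency matrix is exactly uniform among alternating matrices modulo $2$. Does Theorem~\ref{thm:main} hold for edge probabilities other than $1/2$? Does it hold for the Laplacian spectrum?
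\item Godsil--McKay switching~\cite{GM} shows that the conclusion of Theorem~\ref{thm:main} fails with probability at least $2^{-n-o(n)}$. Is this the truth?
\end{itemize}

\section{Proof overview}\label{sec:overview}

We identify graphs with their adjacency matrices, and assume that $n$ is large. We write $M[X,Y]$ for a submatrix, $v_X$ for the restriction of a vector to a set of coordinates, and $e_u$ for a standard basis vector. Set
\begin{gather*}
k=\lceil n^{0.89}\rceil,\qquad j=2\lceil n^{0.885}\rceil,\qquad R=\lceil n^{0.33}\rceil,\qquad s=\lceil n^{0.214}\rceil,\\
t=n^{1.102},\qquad D=\lceil 5n/k\rceil,\qquad \delta=(\log n)^{-2},
\end{gather*}
and fix disjoint sets $T,J\subseteq[n]$ with $|T|=k$ and $|J|=j$.

We would like to take a union bound over the possible differences $E=B-A$ between a random graph $A$ and a nearby graph $B$. There are two obstacles. First, the usual way to bound the probability that a random matrix satisfies an equation is to expose all but one of its rows. This cannot give a bound below $2^{-n}$, whereas even Conjecture~\ref{conj:local} involves $n^{\Omega(n)}$ choices of $E$. Second, the bound we need is false for some $E$, because of relabellings.

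\subsection{Separated pairs}
If $B$ is obtained from $A$ by relabelling a few vertices, then the eigenvectors of $A$ and $B$ agree in most coordinates. We deal with the second obstacle by showing that a genuine mate behaves very differently.

\begin{definition}
For a real vector $q$, let $\langle q\rangle\subseteq\R$ be the $\Q$-vector space spanned by the entries of $q$, and let $\rk(q)$ be its dimension. An eigenvalue of an $n$-vertex graph is \emph{high} if its degree as an algebraic number is at least $\delta^2n$.
\end{definition}

\begin{lemma}\label{lem:separation}
Whp a random graph $A$ has $n$ distinct eigenvalues, all but at most $\delta n$ of them are high, and the following holds. Let $B$ be a cospectral mate of $A$ at distance at most $n^{1.1}$, and let $v,v'$ be real eigenvectors of $A,B$ for the same high eigenvalue. Then $\rk(\alpha v+\beta v')\ge R$ for all $(\alpha,\beta)\in\R^2\setminus\{0\}$.
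\end{lemma}

We prove this in Sections~\ref{sec:arithmetic} and~\ref{sec:separation}. After a random relabelling, it yields the following property.

\begin{definition}\label{def:separated}
A pair $(A,B)$ of real symmetric $n\times n$ matrices is \emph{separated} if $A$ and $B$ have the same $n$ distinct eigenvalues, and all but at most $\delta n$ of these eigenvalues have the following property. If $v,v'$ are corresponding real eigenvectors of $A,B$, then $\rk(\alpha v_J+\beta v'_J)\ge s$ for all $(\alpha,\beta)\in\R^2\setminus\{0\}$.
\end{definition}

\subsection{Walk profiles}
For the first obstacle, the starting point is that a typical graph can be described by only $O(nk)$ integers.

\begin{definition}
The \emph{walk profile} of a graph $A$ is the list of matrices $A^i[T,T]$, for $0\le i\le 2D+1$. We say that $A$ is \emph{$T$-generated} if the vectors $A^ie_u$ with $u\in T$ and $0\le i\le D$ span $\Q^n$, and the vectors $A^ie_u$ with $u\in T$ and $i\ge0$ generate the group $\Z^n$.
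\end{definition}

\begin{lemma}\label{lem:profile}
Whp a random graph is $T$-generated. Moreover, at most $2^nn!$ different $T$-generated graphs have any given walk profile.
\end{lemma}

This is proved in Section~\ref{sec:profile}. Each entry of the walk profile has $O((n/k)\log n)$ digits. So, if we can confine the walk profile to an algebraic set of dimension $O(\delta nk)$ and moderate degree, then only $2^{o(n^2)}$ graphs remain.

\subsection{A single modification}
The heart of the paper is the following estimate.

\begin{lemma}\label{lem:single}
Fix a real symmetric $n\times n$ matrix $E$, and let $A$ be a random graph. The probability that $A$ is $T$-generated and $(A,A+E)$ is separated is at most $2^{-t}$.
\end{lemma}

The proof is in Section~\ref{sec:single}. The idea is to resample the edges between $T$ and $J$, independently, $L\approx 2k/\delta$ times. If the lemma were false, then all $L$ resulting graphs would satisfy the event with probability at least $2^{-tL}=2^{-o(n^2)}$. On the other hand, all the spectra involved are functions of $O(nk)$ real parameters, which also determine the walk profiles, and each resampling gives $n$ equations in these parameters. The key is to show that each resampling contributes at least $\delta n$ independent new equations, until only $O(\delta nk)$ degrees of freedom are left.

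\subsection{Deducing the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:separation}, \ref{lem:profile} and~\ref{lem:single}]
Let $\mc E$ be the event that $A$ satisfies the conclusion of Lemma~\ref{lem:separation} and has a cospectral mate within distance $n^{1.1}$. It suffices to show that $\Pr[\mc E]=o(1)$. For each $A\in\mc E$ choose such a mate $B$, and relabel both graphs by the same uniformly random permutation. We claim that the resulting pair is separated with probability $1-o(1)$.

Equivalently, we keep $A,B$ fixed and let $J=J_1\cup J_2$ be the union of two disjoint random sets of size $j/2$. Consider eigenvectors $v,v'$ for a high eigenvalue. Some $R$ entries of $v$ are linearly independent over $\Q$, and in expectation at least $n^{0.215}$ of them are indexed by $J_1$. By a Chernoff bound, $\rk(v_{J_1})\ge2s$ with probability $1-o(1/n)$. In that case there is, up to scaling, at most one nonzero $(\alpha,\beta)$ for which $q=\alpha v+\beta v'$ has $\rk(q_{J_1})<s$, since $v$ would be a real linear combination of two such vectors. Condition on $J_1$ and suppose this $q$ exists. It has at least $R-s$ linearly independent entries outside $J_1$, so $\rk(q_{J_2})\ge s$ with probability $1-o(1/n)$. A union bound over the eigenvalues proves the claim.

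A random relabelling of $A$ is again uniformly random, and there are at most $n^{2n^{1.1}}$ possible differences between graphs at distance at most $n^{1.1}$. So Lemmas~\ref{lem:profile} and~\ref{lem:single} give
\[
(1-o(1))\Pr[\mc E]\le \Pr[A\text{ is not $T$-generated}]+n^{2n^{1.1}}2^{-t}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), we need to show that whp $G$ is at distance more than $(1-\varepsilon)n$ from $\pi(G)$, for every permutation $\pi$ other than the identity. Suppose first that $\pi$ moves at most $n^{0.9}$ vertices, and fix one of its nontrivial cycles. Each fixed point $w$ of $\pi$ is, independently with probability at least $1/2$, adjacent to some but not all vertices of this cycle. Then $G$ and $\pi(G)$ differ in at least two pairs joining $w$ to the cycle. So the failure probability is $e^{-\Omega(n)}$, and there are $e^{o(n)}$ such permutations. Any other $\pi$ moves $\Omega(n^{1.9})$ pairs. Discarding one pair from each orbit, at least half of these pairs remain, and $G$ and $\pi(G)$ differ on each of them independently with probability $1/2$. The failure probability is then $e^{-\Omega(n^{1.9})}=o(1/n!)$.

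For (2), let $r=\lfloor n^{0.1}/2\rfloor$. A symmetric matrix is determined by any set of rows spanning its row space, so there are at most $(n3^n)^r$ symmetric $\{0,\pm1\}$-matrices of rank at most $r$. Each nonzero entry of $B-A$ determines the corresponding entry of $A$. Hence, except with probability $(n3^n)^r2^{-2rn}=o(1)$, every graph $B$ with $\operatorname{rank}(B-A)\le r$ is within distance $2rn\le n^{1.1}$ of $A$.
\end{proof}

\section{Preliminaries}

\subsection{Basic observations}
The first of the following facts is in the spirit of a lemma of Odlyzko~\cite{Odl}.

\begin{fact}\label{fact:cube}
If $q\in\R^J$ has $\rk(q)\ge s$, then $q\cdot y$ takes any given value for at most $2^{j-s}$ vectors $y\in\{0,1\}^J$.
\end{fact}

Indeed, if we choose $s$ linearly independent entries of $q$, then the corresponding entries of $y$ are determined by the others.

\begin{fact}\label{fact:degree}
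If $q$ is a real eigenvector of a rational matrix, with eigenvalue $\lambda$, then $\rk(q)$ is at least the degree of $\lambda$.
\end{fact}

This holds because $\langle q\rangle$ is nonzero and closed under multiplication by $\lambda$. We also need a theorem of Tao and Vu.

\begin{theorem}[\cite{TV}]\label{thm:simple}
Whp a random graph has $n$ distinct eigenvalues.
\end{theorem}

\subsection{Counting points on algebraic sets}
We use B\'ezout's inequality~\cite{Hei}: if the degree of an affine algebraic set is defined as the sum of the degrees of its irreducible components, then $\deg(V\cap W)\le\deg V\cdot\deg W$.

\begin{lemma}\label{lem:points}
Consider $m$ polynomial equations of degree at most $\Delta$ (where $\Delta\ge1$), in two lists of complex variables $\xi$ and $\zeta$. At most $\Delta^m(H+1)^d$ vectors $\zeta$ with entries in $\{0,1,\dots,H\}$ extend to a solution $(\xi,\zeta)$ at which the kernel of the Jacobian matrix has dimension at most $d$.
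\end{lemma}

\begin{proof}
Each such solution lies on an irreducible component of dimension at most $d$, and the degrees of all components sum to at most $\Delta^m$. So it suffices to show that an irreducible variety $V$ accounts for at most $\deg V\cdot(H+1)^{\dim V}$ vectors $\zeta$. This is clear if $\zeta$ is constant on $V$. Otherwise, set a nonconstant coordinate of $\zeta$ equal to each of $0,\dots,H$ in turn. Each section has components of dimension $\dim V-1$ and total degree at most $\deg V$, and we apply induction.
\end{proof}

\subsection{Random graphs modulo 2 and 3}
Write $\bar A$ for the reduction of a random graph $A$ modulo $2$. This is a uniformly random alternating matrix over $\F_2$. Let $\one$ be the all-ones vector.

\begin{fact}\label{fact:F2}
Let $1\le m\le n$.
\begin{enumerate}
\item Let $y_1,\dots,y_m\in\F_2^n$ be linearly independent. Given $\bar Ay_1,\dots,\bar Ay_{m-1}$, the vector $\bar Ay_m$ is uniform on an affine subspace of dimension $n-m$. So $(\bar Ay_1,\dots,\bar Ay_m)$ takes each value with probability at most $2^{-mn+m(m+1)/2}$.
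\item Among the tuples $(y_1,\dots,y_m)$ in $\F_2^n$ for which $\one,y_1,\dots,y_{m-1}$ are linearly independent, at most $2^{mn-m(m+1)/2}$ have any given Gram matrix.
\end{enumerate}
\end{fact}

For (1), change basis so that $y_i=e_i$. For (2), note that $y\cdot y=\one\cdot y$, so each $y_i$ satisfies $i$ independent linear equations determined by its predecessors.

\begin{lemma}\label{lem:invariant}
Whp $\bar A$ has at most $n^3$ invariant subspaces.
\end{lemma}

\begin{proof}
Consider a subspace $V$ of dimension $m$, for which $W=V\cap V^\perp$ has dimension $i$. It is invariant if and only if $x^\top\bar Ay=0$ for all $x\in V^\perp$ and $y\in V$. Extending a basis of $W$ to bases of $V$ and $V^\perp$, we see that this amounts to $c=m(n-m)-i(i+1)/2$ independent linear conditions on $\bar A$.

The space $W$ has at least $2^{i^2}/4$ ordered bases, all with zero Gram matrix, and at least half of them satisfy the condition in Fact~\ref{fact:F2}(2). So there are at most $8\cdot2^{in-i(i+1)/2-i^2}$ choices for $W$. Since $W\subseteq V\subseteq W^\perp$, there are then at most $4\cdot2^{(m-i)(n-m-i)}$ choices for $V$. The product of these bounds is $32\cdot2^c$. Summing over $m$ and $i$, the expected number of invariant subspaces is at most $32(n+1)^2$, and we apply Markov's inequality.
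\end{proof}

Letting $x$ act as $\bar A$, we can write $\F_2^n$ as a direct sum of \emph{blocks} $\F_2[x]/(h^a)$ with $h$ irreducible. Different sets of blocks span different invariant subspaces. So, under the conclusion of Lemma~\ref{lem:invariant}, there are at most $3\log_2n$ blocks, and therefore
\begin{equation}\label{eq:kernel}
\dim\ker P(\bar A)\le3\deg(P)\log_2n\qquad\text{for all nonzero }P\in\F_2[x].
\end{equation}

Call a vector in $\F_3^N$ \emph{sparse} if it has fewer than $N/100$ nonzero entries. By the entropy bound for binomial sums, there are at most $2^{0.095N}$ sparse vectors. The second part of the next lemma uses Fourier analysis on codes, as in work of Wood~\cite{Woo}.

\begin{lemma}\label{lem:krylov}
Let $M$ be a random graph on $N$ vertices, and fix $b_0,\dots,b_\ell\in\F_p^N$. Define $u_0=b_0$ and $u_{i+1}=Mu_i+b_{i+1}$, so that $u_\ell=\sum_{i=0}^\ell M^{\ell-i}b_i$.
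\begin{enumerate}
\item If $p=2$ and $b_0\ne0$, then $u_0,\dots,u_\ell$ are linearly dependent with probability at most $2^{2\ell+1-N}$.
\item If $p=3$, $N$ is large, $\ell\le N^{0.4}$ and $b_0$ is not sparse, then $\Pr[u_\ell=0]\le2^{-1.4N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), reveal $u_1,u_2,\dots$ in turn. If $u_0,\dots,u_{m-1}$ are independent, then $u_m$ lies in their span with probability at most $2^{2m-N}$, by Fact~\ref{fact:F2}(1). Now sum over $m\le\ell$.

For (2), suppose $u_\ell=0$, and let $m\ge1$ be minimal such that some nontrivial combination of $u_0,\dots,u_m$ is sparse. There are at most $3^{(m-1)N}\cdot3^m2^{0.095N}$ possibilities for $(u_1,\dots,u_m)$. Fix one of them. No nontrivial combination of $u_0,\dots,u_{m-1}$ is sparse. So there is a set $I$ of $\lceil\sqrt N\rceil$ coordinates on which every such combination has at least $|I|/200$ nonzero entries (a random set works, by Chernoff and union bounds).

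Condition on all entries of $M$ except those between $I$ and its complement. The tuples $((Mu_i)_w)_{i<m}\in\F_3^m$, for $w\notin I$, are then independent. Since $|1+e^{2\pi\mathrm i/3}|/2=1/2$, Fourier inversion shows that each of them takes any given value with probability at most
\[
3^{-m}\bigl(1+3^m2^{-|I|/200}\bigr)\le3^{-m}(1+1/N).
\]
So our fixed sequence occurs with probability at most $3\cdot3^{-m(N-|I|)}$. As $m|I|=o(N)$, the total probability is at most $3^{-N}2^{0.095N+o(N)}\le2^{-1.4N}$.
\end{proof}

\section{Recovering a graph from its walk profile}\label{sec:profile}

In this section we prove Lemma~\ref{lem:profile}. The Gram matrix argument is a version of one used by Wang and Xu~\cite{WX}, and the $\Z[x]$-module viewpoint on walks appears in work of Van Werde~\cite{VW1}.

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
We start with the second statement. Let $A_1,A_2$ be $T$-generated graphs with the same walk profile. The spanning families $(A_1^ie_u)$ and $(A_2^ie_u)$, for $u\in T$ and $i\le D$, have the same Gram matrix, so some orthogonal matrix $O$ takes the first to the second. Since the profile includes powers up to $2D+1$, the bilinear forms $A_1$ and $O^\top A_2O$ agree on the first family, and are therefore equal. It follows that $OA_1^ie_u=A_2^ie_u$ for all $i\ge0$, so $O\Z^n\subseteq\Z^n$. Thus $O$ is one of the $2^nn!$ signed permutation matrices.

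Now let $A$ be random. Write $N=n-k$, $M=A[T^c,T^c]$ and $X=A[T^c,T]$, and split $X$ into matrices $X_1,X_2$ with at least $\lfloor k/2\rfloor$ columns each. Modulo $\Z^T$, the vectors $A^ie_u$ with $u\in T$ and $i\le m$ generate the same group as the columns of the matrices $M^iX$ with $i<m$. So the following two claims complete the proof.

\begin{claim}\label{claim:span}
Whp the columns of $M^iX_1$, for $i<D$, span $\Q^N$.
\end{claim}

\begin{proof}
It suffices to prove this over $\F_2$. Condition on an outcome of $M$ satisfying Lemma~\ref{lem:invariant}. If the columns do not span, there is a nonzero $y\in\F_2^N$ with $X_1^\top M^iy=0$ for all $i<D$. For each $y$ such that these $D$ vectors $M^iy$ are independent, this has probability at most $2^{-D\lfloor k/2\rfloor}\le2^{-2n}$. For any other $y$, they span a nonzero invariant subspace, which is annihilated by $X_1^\top$ with probability at most $2^{-\lfloor k/2\rfloor}$. The total probability is at most $2^{-n}+n^32^{-\lfloor k/2\rfloor}$.
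\end{proof}

\begin{claim}
Whp the columns of $X$ generate $\Z^N$ as a $\Z[x]$-module, where $x$ acts as $M$.
\end{claim}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $\Z[x]$. If the symmetric matrix $xI-M$ has corank $c$ over the field $\Z[x]/\mathfrak m$, then it has a nonsingular principal submatrix of order $N-c$, and the complementary principal submatrix is determined by the other entries. So the corank exceeds $k/10$ with probability at most $2^{N-\Omega(k^2)}$. There are at most $\exp(2n^{1.2})$ maximal ideals of index at most $\exp(n^{1.2})$. Hence whp the corank is at most $k/10$ for all of them.

Condition on $M$ and $X_1$ satisfying this property and Claim~\ref{claim:span}. Let $\Lambda$ be the quotient of $\Z^N$ by the submodule generated by the columns of $X_1$. By Hadamard's inequality, $|\Lambda|\le n^{Dn}\le\exp(n^{1.2})$. So there are at most $n^2$ maximal ideals $\mathfrak m$ with $\mathfrak m\Lambda\ne\Lambda$. For each of them, the dimension of $\Lambda/\mathfrak m\Lambda$ over $\Z[x]/\mathfrak m$ is at most the corank above, and hence at most $k/10$.

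The images of the standard basis vectors span $\Lambda/\mathfrak m\Lambda$, so a random zero-one vector avoids any given proper subspace with probability at least $1/2$. Thus the columns of $X_2$ span $\Lambda/\mathfrak m\Lambda$ with probability $1-e^{-\Omega(k)}$. Whp this holds for every $\mathfrak m$, in which case these columns generate $\Lambda$.
\end{proof}
This proves the lemma.
\end{proof}

\section{Ruling out a single modification}\label{sec:single}

In this section we prove Lemma~\ref{lem:single}. Fix the matrix $E$. Call a graph a \emph{background} if it has no edges between $T$ and $J$. Given a background $A_0$ and a matrix $Y\in\{0,1\}^{T\times J}$, let $A_Y$ be the graph obtained by adding the edges between $T$ and $J$ described by $Y$, and let $B_Y=A_Y+E$. For $u\in T$, let $y_u\in\{0,1\}^J$ be the corresponding row of $Y$. We regard $\R^J$ as a subspace of $\R^n$.

Let $\mc P$ be the $n$-dimensional space of real polynomials of degree less than $n$. For $\phi\in\mc P$, define a linear map $Z_{Y,\phi}:\R^J\to\R^{2n}$ by
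\[
Z_{Y,\phi}\,c=\bigl(\phi(A_Y)c,\ \phi(B_Y)c\bigr),
\]
and define the subspace
\[
\mc G_Y=\bigl\{(Z_{Y,\phi}\,y_u)_{u\in T}:\phi\in\mc P\bigr\}\subseteq(\R^{2n})^T.
\]
As we will see in Section~\ref{subsec:backgrounds}, $\mc G_Y$ is essentially the span of the gradients of the equations saying that $A_Y$ and $B_Y$ are cospectral.

\subsection{Finding new equations}

\begin{lemma}\label{lem:growth}
Fix a background, and a subspace $\mc G\subseteq(\R^{2n})^T$ of codimension at least $40\delta nk$. Call $Y$ \emph{stagnant} if $(A_Y,B_Y)$ is separated and $\dim(\mc G+\mc G_Y)<\dim\mc G+\delta n$. Then there are at most $2^{jk-\delta ks}$ stagnant matrices.
\end{lemma}

\begin{proof}
Identify $T$ with $\{1,\dots,k\}$. Let $\mc G^{(u)}$ be the projection of $\mc G$ to the first $u$ factors, and let
\[
\mc N_u=\{z\in\R^{2n}:(0,\dots,0,z)\in\mc G^{(u)}\}.
\]
Then $\dim\mc G=\sum_u\dim\mc N_u$. Call $u$ \emph{narrow} if $\mc N_u$ has codimension at least $20\delta n$. These codimensions are at most $2n$ and sum to at least $40\delta nk$, so at least $10\delta k$ indices are narrow.

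We will count stagnant matrices row by row. For $y_1,\dots,y_u\in\{0,1\}^J$, let
\[
\mc C(y_1,\dots,y_u)=\{Z\in\operatorname{Hom}(\R^J,\R^{2n}):(Zy_1,\dots,Zy_u)\in\mc G^{(u)}\}.
\]
These spaces decrease as rows are added, starting from dimension $2nj$ when $u=0$. Say that $y\in\{0,1\}^J$ is \emph{quiet} for $(y_1,\dots,y_{u-1})$ if $\mc C(y_1,\dots,y_{u-1},y)$ has codimension at most $\delta n$ in $\mc C(y_1,\dots,y_{u-1})$. In any matrix $Y$, all but at most $2j/\delta$ rows are quiet for their predecessors.

\begin{claim}\label{claim:quiet}
Suppose that $u$ is narrow, and that $y_1,\dots,y_{u-1}$ are the first rows of some stagnant matrix. Then at most $2^{j-s/2}$ vectors are quiet for $(y_1,\dots,y_{u-1})$.
\end{claim}

\begin{proof}
Suppose not, and fix such a stagnant matrix $Y$. Choose three quiet vectors $x_0,x_1,x_2$ independently and uniformly at random, and let $c_1=x_1-x_0$ and $c_2=x_2-x_0$. For each eigenvalue $\lambda$ of $A_Y$, let $v,v'$ be corresponding unit eigenvectors of $A_Y,B_Y$, and consider the matrix
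\[
K_\lambda=\begin{pmatrix}v\cdot c_1&v\cdot c_2\\ v'\cdot c_1&v'\cdot c_2\end{pmatrix}.
\]
Suppose $\lambda$ has the property in Definition~\ref{def:separated}. By Fact~\ref{fact:cube}, we have $v\cdot c_1=0$ with probability at most $2^{-s/2}$. Given any $x_0,x_1$ with $v\cdot c_1\ne0$, we can apply the same fact to $q=(v\cdot c_1)v'_J-(v'\cdot c_1)v_J$, to see that $\det K_\lambda=q\cdot c_2$ vanishes with probability at most $2^{-s/2}$. So we can fix $x_0,x_1,x_2$ for which at most $\delta n+2n2^{-s/2}\le2\delta n$ of the matrices $K_\lambda$ are singular.

Define $\Phi:\mc P^2\to\R^{2n}$ by $\Phi(\phi_1,\phi_2)=Z_{Y,\phi_1}c_1+Z_{Y,\phi_2}c_2$. Use the values at the $n$ eigenvalues as coordinates on $\mc P$, and the eigenbases of $A_Y$ and $B_Y$ as coordinates on $\R^{2n}$. Then $\Phi$ is block diagonal with blocks $K_\lambda$, so it has rank at least $2n-4\delta n$.

Since $Y$ is stagnant, we have $(Z_{Y,\phi}y_1,\dots,Z_{Y,\phi}y_k)\in\mc G$ for all $\phi$ in a subspace of $\mc P$ of codimension less than $\delta n$. For these $\phi$ we have $Z_{Y,\phi}\in\mc C(y_1,\dots,y_{u-1})$. Since $x_0,x_1,x_2$ are quiet, there is therefore a subspace $\mc P'\subseteq\mc P$ of codimension at most $4\delta n$ such that
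\[
Z_{Y,\phi}\in\mc C(y_1,\dots,y_{u-1},x_i)\qquad\text{for all }\phi\in\mc P'\text{ and }i\in\{0,1,2\}.
\]
Subtracting the corresponding elements of $\mc G^{(u)}$ shows that $Z_{Y,\phi}c_1,Z_{Y,\phi}c_2\in\mc N_u$ for all $\phi\in\mc P'$. So $\mc N_u$ contains $\Phi(\mc P'\times\mc P')$, which has codimension at most $4\delta n+8\delta n$. This contradicts the assumption that $u$ is narrow.
\end{proof}

For every $Y$, there are at least $10\delta k-2j/\delta\ge9\delta k$ narrow indices whose rows are quiet for their predecessors. There are at most $2^k$ possibilities for the set of these indices. Given this set, we choose the rows in order and apply Claim~\ref{claim:quiet}. The number of stagnant matrices is thus at most $2^k\cdot2^{jk-9\delta ks/2}\le2^{jk-\delta ks}$.
\end{proof}

\subsection{Counting backgrounds}\label{subsec:backgrounds}
Let $L=\lceil2k/\delta\rceil$. Say that a sequence $(Y_1,\dots,Y_L)$ of matrices in $\{0,1\}^{T\times J}$ is a \emph{certificate} for a background if
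\begin{itemize}
\item $A_{Y_1}$ is $T$-generated,
\item $A_{Y_m}$ and $B_{Y_m}$ have the same spectrum for every $m$, and
\item $\mc G_{Y_1}+\dots+\mc G_{Y_L}$ has codimension less than $40\delta nk$.
\end{itemize}

\begin{lemma}\label{lem:certificate}
Any given sequence is a certificate for at most $2^{O(n^2/\log n)}$ backgrounds, where the implicit constant is absolute.
\end{lemma}

\begin{proof}
Introduce vectors of variables $\theta,\theta'\in\mathbb C^n$ and $w_u,w'_u\in\mathbb C^n$ for $u\in T\cup J$. Write $\xi$ for this list of $2n(k+j+1)$ variables. Let
\[
H_Y=\operatorname{diag}(\theta)+\sum_{u\in T}\sum_{a\in J}Y_{ua}\bigl(w_uw_a^\top+w_aw_u^\top\bigr),
\]
and define $H'_Y$ in the same way using the primed variables. Introduce further variables $\zeta_{i,u,u'}$, and consider the equations
\begin{align}
\tr H_{Y_m}^i-\tr(H'_{Y_m})^i&=0&&(1\le i\le n,\ 1\le m\le L),\label{eq:traces}\\
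\zeta_{i,u,u'}-w_u^\top H_{Y_1}^iw_{u'}&=0&&(0\le i\le2D+1,\ u,u'\in T).\label{eq:walks}
\end{align}
These are $O(nk/\delta)$ equations of degree at most $2n$, and they depend only on $Y_1,\dots,Y_L$.

Suppose our sequence is a certificate for $A_0$. Write $A_0=O\operatorname{diag}(\theta)O^\top$ and $A_0+E=O'\operatorname{diag}(\theta')O'^\top$ with $O,O'$ orthogonal, and set $w_u=O^\top e_u$ and $w'_u=O'^\top e_u$. Then $H_Y=O^\top A_YO$ and $H'_Y=O'^\top B_YO'$ for all $Y$. So we obtain a solution to our equations, in which $\zeta$ is the walk profile of $A_{Y_1}$.

At this solution, for $u\in T$, the gradient of $\tr H_Y^i-\tr(H'_Y)^i$ with respect to $(w_u,w'_u)$ is
\[
2i\bigl(O^\top A_Y^{i-1}y_u,\ -O'^\top B_Y^{i-1}y_u\bigr).
\]
The matrices $O,O'$ do not depend on $Y$. Hence the Jacobian of~\eqref{eq:traces} has rank at least $\dim(\mc G_{Y_1}+\dots+\mc G_{Y_L})>2nk-40\delta nk$. Each equation in~\eqref{eq:walks} adds one variable and raises the rank by one. So the kernel of the full Jacobian has dimension at most $40\delta nk+2n(j+1)\le41\delta nk$.

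The entries of a walk profile are integers between $0$ and $n^{2D+1}$. By Lemma~\ref{lem:points}, the number of possibilities for the walk profile of $A_{Y_1}$ is at most
\[
(2n)^{O(nk/\delta)}\bigl(n^{2D+1}+1\bigr)^{41\delta nk}=2^{O(n^2/\log n)}.
\]
By Lemma~\ref{lem:profile}, each of these corresponds to at most $2^nn!$ graphs $A_{Y_1}$, and $A_{Y_1}$ determines $A_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Suppose the probability in question exceeds $2^{-t}$. For a background $A_0$, let $\mc S(A_0)$ be the set of $Y$ such that $A_Y$ is $T$-generated and $(A_Y,B_Y)$ is separated. Call $A_0$ \emph{rich} if $|\mc S(A_0)|\ge2^{jk-t-1}$. At least a $2^{-t-1}$-fraction of the $2^{\binom n2-jk}$ backgrounds are rich.

Given a rich background, choose $Y_1,\dots,Y_L\in\mc S(A_0)$ in turn. Whenever $\mc G=\mc G_{Y_1}+\dots+\mc G_{Y_{m-1}}$ has codimension at least $40\delta nk$, we require that $Y_m$ is not stagnant with respect to $\mc G$. Since $\delta ks\ge n^{1.104}/(\log n)^2\ge t+2$, Lemma~\ref{lem:growth} leaves at least $2^{jk-t-2}$ choices at every step. The dimension grows by at least $\delta n$ per step until the codimension drops below $40\delta nk$, and $L\delta n\ge2nk$. So every sequence chosen in this way is a certificate.

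Now count pairs consisting of a background and a certificate for it. By Lemma~\ref{lem:certificate},
\[
2^{\binom n2-jk-t-1}\cdot2^{(jk-t-2)L}\le2^{jkL}\cdot2^{O(n^2/\log n)}.
\]
That is, $\binom n2\le jk+t+1+(t+2)L+O(n^2/\log n)$. This is a contradiction, because $jk=O(n^{1.775})$ and $tL=O(n^{1.992}(\log n)^2)$.
\end{proof}

\section{Arithmetic properties of a random graph}\label{sec:arithmetic}

It remains to prove Lemma~\ref{lem:separation}. In this section we establish the four properties of a random graph that we need for this. The first two serve as a substitute for irreducibility of the characteristic polynomial. (Reduction modulo primes is a standard approach to such questions; see for example~\cite{Ebe,FJSS}.)

\subsection{Eigenvalues and eigenvectors}

\begin{lemma}\label{lem:high}
Whp all but at most $\delta n$ eigenvalues of a random graph $A$ are high.
\end{lemma}

\begin{proof}
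Write $d=\delta^2n$. The eigenvalues which are not high are the roots of a factor of the characteristic polynomial, whose irreducible factors modulo $2$ all have degree less than $d$. So their number is at most the total dimension of the blocks $\F_2[x]/(h^a)$ of $\bar A$ with $\deg h<d$. Whp there are at most $3\log_2n$ blocks. Since $15d\log_2n\le\delta n$, it suffices to show that whp each of these blocks has dimension less than $5d$.

By Lemma~\ref{lem:krylov}(1), whp $\one$ lies in no invariant subspace of dimension at most $6d$. Fix an irreducible $h$ of degree less than $d$, and let $P$ be the smallest power of $h$ with degree $m\ge5d$, so $m<6d$. Let $\nu$ be the number of $y\in\F_2^n$ for which $P(\bar A)y=0$ and $\one,y,\bar Ay,\dots,\bar A^{m-1}y$ are linearly independent. A block for $h$ of dimension at least $5d$ contains a submodule isomorphic to $\F_2[x]/(P)$, which has at least $2^{m-1}$ generators. If this submodule does not contain $\one$, then $\nu\ge2^{m-1}$.

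For each $y$ counted by $\nu$, the Gram matrix of $(y,\bar Ay,\dots,\bar A^{m-1}y)$ has entries of the form $y^\top\bar A^iy$. These vanish for odd $i$, and they are determined (via $P$) by their values for $i<m$. So there are at most $2^{\lceil m/2\rceil}$ possible Gram matrices. The tuple $(y,\dots,\bar A^{m-1}y)$ determines its own image under $\bar A$, so the two parts of Fact~\ref{fact:F2} give $\mathbb E\nu\le2^{\lceil m/2\rceil}$. Hence $\Pr[\nu\ge2^{m-1}]\le2^{2-5d/2}$. We finish with a union bound over at most $2^{d+1}$ choices of $h$.
\end{proof}

\begin{lemma}\label{lem:free}
Whp a random graph $A$ has the following property. Let $v$ be a real eigenvector for a high eigenvalue $\lambda$, and suppose $U\subseteq[n]$ and $\ell\ge0$ satisfy $|U|(\ell+1)\le n^{0.999}$. Then the numbers $\lambda^iv_a$, for $a\in U$ and $0\le i\le\ell$, are linearly independent over $\Q$.
\end{lemma}

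\begin{proof}
By Theorem~\ref{thm:simple}, we may assume that the eigenvalues are distinct, and so we can scale $v$ to have entries in $\Q(\lambda)$. Suppose $\sum_{a\in U}P_a(\lambda)v_a=0$, for integer polynomials $P_a$ of degree at most $\ell$ which are not all zero modulo $2$. Then the integer vector $\sum_aP_a(A)e_a$ is orthogonal to $v$ and to all its Galois conjugates. So it is orthogonal to $\ker f(A)\cap\Z^n$, where $f$ is the minimal polynomial of $\lambda$. This is a primitive sublattice of rank $\deg f$. Reducing modulo $2$, we obtain an $\bar A$-invariant subspace $V$ with
\begin{equation}\label{eq:orthogonal}
\dim V\ge\delta^2n\qquad\text{and}\qquad\sum_{a\in U}P_a(\bar A)e_a\in V^\perp.
\end{equation}
We show that whp no such configuration exists over $\F_2$.

Let $\mathrm O_m$ be the group of $m\times m$ matrices $g$ over $\F_2$ with $g^\top g=I$. For $m\ge2$, the orbit of a standard basis vector has size at least $2^{m-2}$. Indeed, if $y$ has odd weight and $y_b=0$, then with $z=y+e_b$ the map $x\mapsto x+(x\cdot z)z$ lies in $\mathrm O_m$ and takes $e_b$ to $y$.

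If $g\in\mathrm O_n$ is uniformly random and independent of $A$, then $g^\top\bar Ag$ has the same distribution as $\bar A$. So we may replace each $e_a$ by $ge_a$ in~\eqref{eq:orthogonal}. Condition on an outcome of $\bar A$ satisfying Lemma~\ref{lem:invariant}. Fix $V$, $U$, $\ell$ and polynomials $P_a\in\F_2[x]$, and choose $b\in U$ with $P_b\ne0$. Given $ge_a$ for all $a\in U\setminus\{b\}$, the vector $ge_b$ is uniform on a set of size at least $2^{n-|U|-1}$. By~\eqref{eq:kernel}, at most $2^{n-\delta^2n+3\ell\log_2n}$ vectors $y$ have $P_b(\bar A)y$ in any given coset of $V^\perp$. So our configuration occurs with probability at most $2^{-\delta^2n+O(n^{0.999}\log n)}$. There are only $2^{O(n^{0.999}\log n)}$ configurations, so a union bound completes the proof.
\end{proof}

\subsection{Modifications of low rank}

\begin{lemma}\label{lem:matching}
Let $\mu=100R^2$. Whp a random graph $A$ has the following property. If a graph $B$ differs from $A$ on $\mu$ disjoint pairs $a_1b_1,\dots,a_\mu b_\mu$, then the submatrix of $B-A$ with rows $a_1,\dots,a_\mu$ and columns $b_1,\dots,b_\mu$ has rank at least $2R$.
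\end{lemma}

\begin{proof}
Suppose this submatrix has rank less than $2R$, and has $m$ nonzero entries. Its diagonal entries are nonzero, so by Tur\'an's theorem it has a nonsingular diagonal submatrix of order at least $\mu^2/(2m)$. Hence $m>\mu^2/(4R)=25R\mu$.

A matrix of rank $\rho$ is determined by $\rho$ rows and $\rho$ columns which meet in a nonsingular submatrix. So there are at most $n^{2\mu}4^\mu3^{4R\mu}$ choices for the pairs and the submatrix. Each choice prescribes more than $25R\mu$ independent entries of $A$, and $n^{2\mu}4^\mu3^{4R\mu}2^{-25R\mu}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:columns}
Whp a random graph $A$ has the following property. Let $U\subseteq[n]$ have size at most $n^{0.665}$, and write $M=A[U^c,U^c]$ and $X=A[U^c,U]$. Suppose $z\in\{0,1\}^{U^c}$ is neither zero nor a column of $X$. Then the vectors $M^ix$, where $0\le i\le2R$ and $x$ ranges over the columns of $[X\,|\,z]$, are linearly independent.
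\end{lemma}

\begin{proof}
There are $2^{o(n)}$ choices of $U$, so it suffices to bound the failure probability by $2^{-\Omega(n)}$ for each of them. Let $N=n-|U|$ and $\ell=2R$. We first show that, with probability $1-2^{-\Omega(n)}$,
\begin{enumerate}
\item[(a)] $[X\,|\,z]$ has full column rank, for every $z$ as in the statement, and
\item[(b)] $Xc$ is not sparse, for every nonzero $c\in\F_3^U$.
\end{enumerate}
Property (b) follows from Chernoff and union bounds, since each entry of $Xc$ is nonzero with probability at least $1/2$. Property (a) is a simple variant of a theorem of Odlyzko~\cite{Odl}. The first $\lfloor N/2\rfloor$ rows of $X$ have full column rank except with probability $2^{|U|-\lfloor N/2\rfloor}$, as one sees modulo $2$. Given these rows, there are at most $2^{|U|}$ candidates for a vector $c$ such that $Xc$ is a zero-one vector. Suppose $c$ is neither zero nor a standard basis vector. Then each remaining entry of $Xc$ lies in $\{0,1\}$ with probability at most $3/4$. (This is clear if $c$ has one nonzero entry, and two nonzero numbers have at least three distinct subset sums.) This proves (a).

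Condition on $X$ satisfying (a) and (b). If the conclusion fails for $z$, there is a relation $\sum_{i=0}^\ell M^{\ell-i}b_i=0$, where the $b_i$ lie in the rational column space of $[X\,|\,z]$ and are not all zero. Call $z$ \emph{exceptional} if, modulo $3$, it is the sum of a sparse vector and a combination of the columns of $X$. At most $3^{|U|}2^{0.095N}\le2^{N/10}$ vectors are exceptional.

\medskip\noindent\textbf{Case 1: $z$ is not exceptional.} Scale the relation so that $b_i=[X\,|\,z]c_i$ for integer vectors $c_i$, not all zero modulo $3$. Modulo $3$, there are at most $3^{(|U|+1)(\ell+1)}=2^{o(n)}$ choices for the $c_i$. For the first nonzero $c_i$, the vector $b_i$ is not sparse. By Lemma~\ref{lem:krylov}(2), the total probability of this case is at most $2^N\cdot2^{o(n)}\cdot2^{-1.4N}$.

\medskip\noindent\textbf{Case 2: $z$ is exceptional.} Fix a basis for the lattice of all integer vectors in the column space of $[X\,|\,z]$. This basis remains independent modulo $2$. Scale the relation so that the $b_i$ have integer coordinates in this basis, not all even. Modulo $2$ there are $2^{o(n)}$ choices for these coordinates. By Lemma~\ref{lem:krylov}(1), the total probability of this case is at most $2^{N/10}\cdot2^{o(n)}\cdot2^{2\ell+1-N}$.
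\end{proof}

\section{Separating the eigenvectors}\label{sec:separation}

We now prove Lemma~\ref{lem:separation}, which completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
Suppose $A$ satisfies the conclusions of Theorem~\ref{thm:simple} and Lemmas~\ref{lem:high}--\ref{lem:columns}. Let $B$ be a graph cospectral with $A$, at distance at most $n^{1.1}$. Let $v,v'$ be real eigenvectors of $A,B$ for a high eigenvalue $\lambda$, and suppose that $\rk(\alpha v+\beta v')<R$ for some $(\alpha,\beta)\ne0$. We must show that $B$ is isomorphic to $A$.

By Fact~\ref{fact:degree}, both $\alpha$ and $\beta$ are nonzero. Rescaling $v$ and $v'$, we may therefore assume that $q=v-v'$ has $\rk(q)<R$. Write $E=B-A$.

\begin{claim}
There is a set $U$ of at most $n^{0.665}$ vertices such that $E[U^c,U^c]=0$.
\end{claim}

\begin{proof}
Call a vertex \emph{light} if its row of $E$ has at most $n^{0.6}$ nonzero entries. All but at most $2n^{0.5}$ vertices are light. Since $Ev=(B-\lambda I)q$, the entries of $Ev$ lie in $\langle q\rangle+\lambda\langle q\rangle$, which has dimension less than $2R$. If $2R$ of the light rows were linearly independent, then some nonzero rational combination of them would be orthogonal to $v$. This combination would have at most $2Rn^{0.6}\le n^{0.999}$ nonzero entries, contradicting Lemma~\ref{lem:free} with $\ell=0$.

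So the light rows span a space of dimension less than $2R$. Take a maximal collection of disjoint pairs of light vertices on which $A$ and $B$ differ. By Lemma~\ref{lem:matching}, there are fewer than $100R^2$ pairs in this collection. Let $U$ consist of their vertices, together with all vertices that are not light. Then $|U|\le200R^2+2n^{0.5}\le n^{0.665}$.
\end{proof}

Let $M=A[U^c,U^c]=B[U^c,U^c]$, $X=A[U^c,U]$ and $X'=B[U^c,U]$. Subtracting the eigenvector equations for $A$ and $B$ in the rows indexed by $U^c$, we get
\begin{equation}\label{eq:difference}
\lambda q_{U^c}=Mq_{U^c}+Xv_U-X'v'_U.
\end{equation}
Let $\ell=2R$ and $W=\langle q\rangle+\lambda^{\ell+1}\langle q\rangle$, so $\dim W<\ell$. Consider any $\Q$-linear map $\psi:\R\to\Q$ which vanishes on $W$, and apply it to vectors entrywise. Multiply~\eqref{eq:difference} by $\lambda^i$, apply $\psi$, multiply by $M^{\ell-i}$, and sum over $0\le i\le\ell$. The terms involving $q$ telescope to $\psi(\lambda^{\ell+1}q_{U^c})-M^{\ell+1}\psi(q_{U^c})=0$. So
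\begin{equation}\label{eq:relation}
\sum_{i=0}^\ell M^{\ell-i}\bigl(X\psi(\lambda^iv_U)-X'\psi(\lambda^iv'_U)\bigr)=0.
\end{equation}
Note also that, by Lemma~\ref{lem:columns} with any permitted $z$,
\begin{equation}\label{eq:independent}
\text{the columns of }X,MX,\dots,M^\ell X\text{ are linearly independent.}
\end{equation}

\begin{claim}
Every column of $X'$ is a column of $X$.
\end{claim}

\begin{proof}
Let $z$ be the column of $X'$ indexed by $a\in U$. The space $W$, together with the numbers $\lambda^iv'_b$ for $b\in U\setminus\{a\}$ and $0\le i\le\ell$, spans a $\Q$-vector space $W'$ of dimension less than $|U|(\ell+1)$. Since $|U|(\ell+1)\le n^{0.999}$, Lemma~\ref{lem:free} shows that the numbers $\lambda^iv_b$, for $b\in U$ and $0\le i\le\ell$, cannot all lie in $W'$. Choose $\psi$ vanishing on $W'$ but not on all of these numbers.

Then~\eqref{eq:relation} is a linear relation between the vectors $M^ix$, for columns $x$ of $[X\,|\,z]$, in which some column of $X$ appears with a nonzero coefficient. By~\eqref{eq:independent} we have $z\ne0$, so by Lemma~\ref{lem:columns}, $z$ is a column of $X$.
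\end{proof}

We can now write $X'=X\Pi$, where $\Pi$ is a square zero-one matrix with exactly one $1$ in each column. Let $\omega=v_U-\Pi v'_U$. By~\eqref{eq:relation} and~\eqref{eq:independent}, every $\psi$ which vanishes on $W$ satisfies $\psi(\lambda^i\omega)=0$ for all $i\le\ell$. So for each $a\in U$, the space $W$ contains $\omega_a,\lambda\omega_a,\dots,\lambda^\ell\omega_a$. Since $\dim W<\ell$ and $\lambda$ has degree greater than $\ell$, this forces $\omega_a=0$. Thus $v_U=\Pi v'_U$. The entries of $v_U$ are nonzero by Lemma~\ref{lem:free}, so $\Pi$ has no zero row, and is therefore a permutation matrix.

Equation~\eqref{eq:difference} now reads $Mq_{U^c}=\lambda q_{U^c}$, so $q_{U^c}=0$ by Fact~\ref{fact:degree}. Let $P$ be the permutation matrix which acts as $\Pi$ on $U$ and as the identity on $U^c$. We have shown that $Pv'=v$, so $(A-PBP^\top)v=0$. Since $X'\Pi^\top=X$, the integer matrix $A-PBP^\top$ is supported on $U\times U$. But the entries of $v_U$ are linearly independent over $\Q$, by Lemma~\ref{lem:free}. Hence $A=PBP^\top$, and $B$ is isomorphic to $A$.
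\end{proof}

\end{document}
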